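\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{rmk}{Remark}

\title{Limits to Randomization in Efficient and Strategy-Proof Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much can an ordinally efficient and strategy-proof mechanism leave to chance? We consider $n$ agents and $n$ objects, and add only the regularity condition of bounded invariance. Suppose that the agents agree on which $s$ objects are best, though not necessarily on their order. We show that at most $s+2$ agents have any chance of receiving one of these objects, and that the lottery determines the identity of at most one recipient. We characterize exactly which vectors of chances can arise. When preferences are identical, every such mechanism is a serial dictatorship up to two places. We assume no fairness, neutrality, or non-bossiness. For mechanisms that are only ex post efficient, we derive an identity that converts the amount of randomization into forgone gains from trade.

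\bigskip\noindent
{\it JEL} classification: C78, D47, D61, D63.
\end{abstract}

\section{Introduction}

Lotteries are the usual remedy for the inequity of allocating indivisible objects without money. When many people want what only a few can have, each can at least be given a chance. We ask how much of this remedy remains to a planner who insists on efficiency and truthful reporting. We first recall how the question has been approached.

For voting, Gibbard (1977) described all strategy-proof ways of combining rankings with chance. No comparable description exists for the allocation of objects by lottery, the problem posed by Hylland and Zeckhauser (1979). That literature has proceeded mainly through impossibility theorems. Zhou (1990) showed that ex ante efficiency, strategy-proofness, and symmetry are incompatible when agents report utilities. Bogomolnaia and Moulin (2001) introduced \emph{ordinal efficiency}, now the standard criterion when agents report rankings, and proved the corresponding incompatibility for four or more agents. Later work obtained similar conclusions on smaller domains (Kasajima, 2013; Chang and Chun, 2017; Liu and Zeng, 2019), for other fairness requirements (Nesterov, 2017), and for non-wastefulness (Martini, 2016).

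Each of these results assumes a fairness property and reaches a contradiction. None says how far from fair an efficient and strategy-proof mechanism has to be. They leave open, for instance, whether such a mechanism can give each of a thousand identical agents some chance at a good object.

Two papers dispense with fairness. Harless and Phan (2022) study fixed lotteries over serial dictatorships. They find that the maximal sets of orders that preserve ordinal efficiency either vary the position of a single agent or permute three adjacent agents. Heo, Manjunath, and Alva (2024) allow general mechanisms but use a stronger criterion, \emph{unambiguous efficiency}. Together with strategy-proofness, neutrality, non-bossiness, and bounded invariance, it characterizes their hierarchies of monarchies and diarchies, which serve one or two agents at a time. They leave open the counterpart for ordinal efficiency. So one might suspect that the scarcity of randomization is due to the special class of mechanisms in the first paper, and to the demanding axioms in the second.

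We show that it is not. We work with ordinal efficiency and strategy-proofness, and we keep just one of the regularity conditions, bounded invariance. It says that the allocation of an object does not depend on how an agent orders the objects she ranks below it. We study profiles with a \emph{top tier}: a set of $s$ objects that all agents prefer to the rest. Preferences within the tier and below it are arbitrary. We have three results.

First, we characterize the probabilities with which agents can be admitted to a top tier (Theorem~\ref{thm:main}). There are exactly two possibilities. Either at most $s+1$ agents have a chance of admission, or $s-1$ agents are admitted for sure and three others share the last seat. Suppose that a thousand students are assigned to a thousand rooms, and that all of them prefer the five hundred rooms in a new building. Then at least 498 students have no chance of living there, and the lists of residents in any two draws of the lottery differ by at most one name. If preferences are identical, the agents can be numbered so that agent $k$ never receives any of the best $k-3$ objects (Corollary~\ref{cor:unanimous}). These bounds do not weaken as the number of agents grows.

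Second, to show that the characterization is exact, we construct a new family of ordinally efficient and strategy-proof mechanisms (Proposition~\ref{prop:plans}). They draw an order at random and follow it only while the agents already served agree with a reference ranking. One of them gives each of $n$ identical agents the worst object with probability $1/n$. No mechanism in the two papers above does this for $n\ge4$.

Third, we measure the cost of randomizing more (Theorem~\ref{thm:cost}). For a mechanism that is only ex post efficient, we compute the volume of mutually beneficial trades that it forgoes over a specified collection of profiles. This volume depends only on the admission probabilities, and grows at least quadratically with their distance from a deterministic outcome. Basteck and Ehlers (2026) give lower bounds on waste in a model with outside options. Their bounds do not need bounded invariance, but they do assume equal treatment.

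The main step is a counting identity. Let two agents fall back on the same object if they miss the top tier, and let everyone else rank that object last. Under a serial dictatorship, one of the two fails to get the fallback exactly when both miss the tier. This happens for $\binom{n-s}{2}$ pairs. We show that the same count holds in expectation for every strategy-proof, boundedly invariant, and ex post efficient mechanism, whether or not it is built from serial dictatorships. Ordinal efficiency then forces the admissions of any two agents to be as negatively correlated as their probabilities allow, which leaves room for only one random seat. Profiles in which agents move a single object are used by Chang and Chun (2017), and the waste of a fallback object by random serial dictatorship is familiar from Erdil (2014) and Martini (2016). To our knowledge, the identity and its consequences are new.

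Our results have two limits. They concern profiles with a top tier, so they do not describe a mechanism at every profile. They also assume bounded invariance, which the theorem of Bogomolnaia and Moulin (2001) does not.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:main} presents the new mechanisms and the characterization. Section~\ref{sec:cost} turns to ex post efficiency, and Section~\ref{sec:conclusion} concludes. The appendices contain the proofs.

\section{The Model}\label{sec:model}

There is a set $N$ of $n\ge3$ agents and a set $A$ of $n$ objects. A \textbf{matching} is a bijection from $N$ to $A$. An \textbf{allocation} is a bistochastic matrix $\pi$, where $\pi_{ia}$ is the probability that agent $i$ receives object $a$. Every allocation is a lottery over matchings, by the Birkhoff--von Neumann Theorem. For $V\subseteq A$, we call $\sum_{a\in V}\pi_{ia}$ agent $i$'s probability of $V$.

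Each agent $i$ has a strict ranking $P_i$ of $A$, and every ranking is possible. A \textbf{top set} of $P_i$ consists of her $k$ best objects for some $k$. A \textbf{mechanism} $\varphi$ selects an allocation $\varphi(P)$ for every profile $P=(P_i)_{i\in N}$. We write $r^+=\max\{r,0\}$.

\subsection{Efficiency}

One lottery weakly stochastically dominates another at $P_i$ if it gives every top set of $P_i$ at least as much probability. An allocation is \textbf{ordinally efficient} if no other allocation weakly stochastically dominates it for every agent.\footnote{This property is also known as sd-efficiency. Heo, Manjunath, and Alva (2024) call it ambiguous efficiency. Their unambiguous efficiency requires Pareto efficiency for every utility profile consistent with the rankings.} It is \textbf{ex post efficient} if it is a lottery over Pareto efficient matchings. A mechanism has either property if its allocation has it at every profile.

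We use two facts from Bogomolnaia and Moulin (2001). Ordinal efficiency implies ex post efficiency. Moreover, $\pi$ is ordinally efficient if and only if the objects can be listed so that
\begin{equation}\label{eq:list}
\pi_{ia}>0\quad\Longrightarrow\quad i\text{ prefers $a$ to every object later in the list.}
\end{equation}
This is a restatement of their acyclicity condition.

\subsection{Strategy-proofness and Bounded Invariance}

A mechanism is \textbf{strategy-proof} if, whatever the others report, an agent's lottery from reporting truthfully weakly stochastically dominates her lottery from any other report.

It is \textbf{boundedly invariant} if, whenever $P_i$ and $P_i'$ coincide from the top down to and including an object $a$,
\[
\varphi_{ja}(P_i,P_{-i})=\varphi_{ja}(P_i',P_{-i})\qquad\text{for all }j\in N\text{ and all }P_{-i}.
\]
This condition is used by Bogomolnaia and Heo (2012) and Basteck and Ehlers (2025), among others. The probabilistic serial mechanism satisfies it. So does every lottery over serial dictatorships or over the hierarchical exchange mechanisms of P\'apai (2000). It does not single out random serial dictatorship, even in combination with strategy-proofness, ex post efficiency, and symmetry (Ben Zaquen and Holzman, 2026).

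\subsection{Top Tiers}

A set $B$ of $s$ objects, with $1\le s\le n-1$, is a \textbf{top tier} at $P$ if it is a top set for every agent. Its \textbf{admission vector} is given by
\[
p_i=\sum_{a\in B}\varphi_{ia}(P),\qquad i\in N.
\]
Thus $p\in[0,1]^N$ and $\sum_ip_i=s$. Two kinds of such vectors play a role.
\begin{itemize}
\item The vector $p$ is a \textbf{short list} if at most $s+1$ of its coordinates are positive.
\item For $k\ge3$, it is a \textbf{$k$-way raffle} if $s-1$ coordinates equal one and exactly $k$ others are positive. These $k$ coordinates sum to one. We say \textbf{raffle} when $k\ge 3$ is unspecified.
\end{itemize}
Under a short list, chance picks at most one loser. Under a raffle, it picks one winner. In both cases, the sets of agents admitted in two realizations differ by at most one replacement.

\section{Incentives, Efficiency, and Randomization}\label{sec:main}

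We begin with what can be achieved, and then show that no other admission vector is possible.

\subsection{Conditional Serial Dictatorships}

Number the agents $1,\dots,n$ and fix a reference ranking $a_1,\dots,a_n$ of the objects. An agent \textbf{conforms to depth $t$} if her $t$ best objects are $a_1,\dots,a_t$, in that order. A \textbf{plan} is an ordering $\theta=(\theta_1,\dots,\theta_n)$ of the agents with $\theta_t\le t+1$ for every $t$. A plan may delay an agent by any number of places, but it advances nobody by more than one.

Under the \textbf{conditional serial dictatorship} with plan $\theta$, agents pick one at a time, each taking her best remaining object. Initially the plan is in force. Step $t$ is as follows.
\begin{enumerate}
\item If the plan is in force, agent $\theta_t$ picks. The plan stays in force if all $t$ agents who have now picked conform to depth $t$. Otherwise it is abandoned for good.
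\item If the plan was abandoned at an earlier step, the remaining agent with the lowest number picks.
\end{enumerate}

\begin{prop}\label{prop:plans}
Fix the numbering and the reference ranking. Every lottery over conditional serial dictatorships is ordinally efficient, strategy-proof, and boundedly invariant. Every allocation $\pi$ with $\pi_{ka_t}=0$ for all $t<k-1$ is selected by one of these mechanisms when all agents report the reference ranking.
\end{prop}

\begin{ex}[Sharing the worst object]\label{ex:worst}
Draw an agent uniformly at random, and use the plan that moves her to the end and leaves the others in numerical order. For $n=4$, if all agents report the reference ranking, the allocation is
\[
\begin{array}{c|cccc}
 &a_1&a_2&a_3&a_4\\\hline
1&3/4&0&0&1/4\\
2&1/4&1/2&0&1/4\\
3&0&1/2&1/4&1/4\\
4&0&0&3/4&1/4
\end{array}
\]
For any $n$, each agent receives $a_n$ with probability $1/n$. For each $s<n$, only agents $1,\dots,s+1$ have a chance at the best $s$ objects. \hfill$\blacksquare$
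\end{ex}

Three-way raffles come from a known result.

\begin{prop}[Harless and Phan, 2022]\label{prop:HP}
Consider six orders that differ only in the arrangement of three agents who occupy three fixed consecutive positions. Every lottery over the corresponding serial dictatorships is ordinally efficient.
\end{prop}

\subsection{The Characterization}

\begin{thm}\label{thm:main}
Let $\varphi$ be ordinally efficient, strategy-proof, and boundedly invariant. At every profile, the admission vector of every top tier is a short list or a three-way raffle. In particular, at most $s+2$ agents have a positive probability of a top tier of size $s$.

Conversely, every short list and every three-way raffle is the admission vector of a top tier under some mechanism with these three properties.
\end{thm}

Which agents are favored may depend on the tier and on the rankings within it. Since we impose neither neutrality nor non-bossiness, this dependence can be intricate. The theorem says that it never creates room for a larger lottery.

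When preferences are identical, every proper top set is a top tier. The theorem then orders the agents.

\begin{cor}\label{cor:unanimous}
Let $\varphi$ be ordinally efficient, strategy-proof, and boundedly invariant, and let every agent rank the objects $a_1,\dots,a_n$ at $P$. The agents can be numbered so that
\[
\varphi_{ka_t}(P)=0\qquad\text{whenever }t<k-2.
\]
\end{cor}

So no agent ever does better, by more than two places, than under the serial dictatorship with this numbering. At most three agents share the best object, and some agent is certain to receive one of the three worst. The constant is sharp. By Proposition~\ref{prop:plans}, \emph{every} allocation in which nobody advances more than one place is attainable. By Proposition~\ref{prop:HP}, some allocations with an advance of two places are attainable. An advance of three is never needed to describe the outcome.

It follows that even a very weak form of equity is out of reach. For $n\ge4$, no mechanism with the three properties always gives every agent a positive chance of avoiding her three worst objects.

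\begin{rmk}[Unambiguous efficiency]
Heo, Manjunath, and Alva (2024) show that unambiguous efficiency rules out gaps: if two agents rank $a,b,c$ in this order and one of them may receive $b$, the other cannot have positive probabilities of both $a$ and $c$. Together with bounded invariance, this implies that admission vectors are short lists. Indeed, let all agents rank the same object $b$ just below the tier. Every agent with $0<p_i<1$ must then receive $b$ with probability $1-p_i$, and these amounts sum to at most one. So moving from unambiguous to ordinal efficiency raises the maximal number of contenders only from $s+1$ to $s+2$.
\end{rmk}

\begin{rmk}[Other supplies]
The first part of Theorem~\ref{thm:main} also holds if there are more objects than agents. Bounded invariance lets us move $|A|-n$ objects from outside the tier to the bottom of every ranking, where efficiency leaves them unassigned. It also holds if the objects \emph{in the tier} come in several copies, with $s$ their total supply, since the proof uses unit supply only for objects outside the tier.
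\end{rmk}

\section{The Efficiency Cost of Randomization}\label{sec:cost}

A planner might accept a small loss of efficiency in return for a substantial lottery. We now show that substantial lotteries entail substantial losses. We measure the amount of randomization in an admission vector by
\[
\rho(p)=\sum_{i\in N}\min\{p_i,1-p_i\}.
\]
Short lists and raffles have $\rho\le1$. Equal chances give $\rho=\min\{s,n-s\}$.

Let $B$ be a top tier at $P$, and fix $z\notin B$. For each pair $\{i,j\}$, let $P^{ij}$ be the profile at which $i$ and $j$ move $z$ to the position just below $B$, and all other agents move $z$ to the bottom. The \textbf{overflow} $O_{ij}$ is the sum of $i$'s and $j$'s probabilities of objects worse than $z$ at $P^{ij}$. The \textbf{forgone trade} is
\[
\Delta_{ij}=\min\Bigl\{O_{ij},\ \sum_{k\ne i,j}\varphi_{kz}(P^{ij})\Bigr\}.
\]
The pair could exchange this much probability of worse objects for the same amount of $z$, held by agents who rank $z$ last. Every party to the exchange would gain, whatever her utility function.

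\begin{thm}\label{thm:cost}
Let $\varphi$ be ex post efficient, strategy-proof, and boundedly invariant. Let $B$ be a top tier of size $s$ with admission vector $p$, and let $z\notin B$. Then
\[
\sum_{\{i,j\}}O_{ij}=\binom{n-s}{2}
\]
and
\[
\sum_{\{i,j\}}\Delta_{ij}=\binom{n-s}{2}-\sum_{\{i,j\}}(1-p_i-p_j)^+\ \ge\ \frac{\rho(p)\bigl(\rho(p)-1\bigr)}{2}.
\]
\end{thm}

Thus all such mechanisms with the same admission vector forgo the same total volume of trade at these profiles. Design can only shift the loss from one pair to another. If every $\Delta_{ij}$ is at most $\varepsilon$, the inequality gives
\[
\rho(p)\le1+n\sqrt{\varepsilon}.
\]

\begin{ex}[Equal chances]
Let $n$ be even, $s=n/2$, and $p_i=1/2$ for every $i$. The inequality in Theorem~\ref{thm:cost} holds with equality. The average forgone trade is $\binom{n/2}{2}/\binom n2$, which tends to $1/4$. Under random serial dictatorship, every pair forgoes exactly this amount. So, among the mechanisms covered by the theorem that offer equal chances, it minimizes the largest loss over the profiles $P^{ij}$. \hfill$\blacksquare$
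\end{ex}

\section{Concluding Remarks}\label{sec:conclusion}

The conflict between efficiency, incentives, and fairness is usually stated as the impossibility of treating equals equally. Under bounded invariance, it goes much further. Where agents agree on which objects are best, an ordinally efficient and strategy-proof mechanism can leave only one of those seats to chance. Burdens and benefits differ here. The risk of being the one loser can be spread over all $s+1$ agents on a short list, while the chance of being the one winner can be spread over at most three agents.

Random serial dictatorship shows that ex post efficiency does not suffice for Theorem~\ref{thm:main}, and the probabilistic serial mechanism shows that strategy-proofness is needed. We do not know whether bounded invariance can be dropped. Nor do we know what happens when the objects below the tier have many copies.

A description of all mechanisms with our three properties, at all profiles, also remains open. Example~\ref{ex:worst} shows that it must go beyond fixed lotteries over serial dictatorships, and beyond hierarchies that serve up to three agents at a time.

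\appendix

\section{Proofs from Section~\ref{sec:cost}}\label{app:cost}

In this appendix, $\varphi$ is ex post efficient, strategy-proof, and boundedly invariant. We use these properties in the following forms.
\begin{description}
\item[(S)] If $V$ is a top set of two reports of an agent, both give her the same probability of $V$ when the other reports are fixed. This follows from applying strategy-proofness in both directions, as in Gibbard (1977).
\item[(I)] If agents change their rankings only below their worst objects in $V$, the allocation of each object in $V$ is unchanged. This follows from applying bounded invariance to one agent at a time.
\item[(E)] Each $\varphi(P)$ is a lottery over matchings in which no two agents prefer each other's objects. In such a matching, if some agent prefers $z$ to her own object, then $z$ is not held by an agent who ranks it last.
\end{description}

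The proof of Theorem~\ref{thm:main} requires a slightly more general notion than a top tier, in which one agent may insert one further object. A \textbf{configuration} consists of:
\begin{enumerate}
\item a nonempty set $V$ of $s$ objects;
\item a set $M$ of \textbf{regular} agents and a set $X$ of objects, where either $M=N$ and $X=\emptyset$, or $M=N\setminus\{\ell\}$ and $X=\{x\}$ with $x\notin V$, in which case $\ell$ is the \textbf{dissenter};
\item an \textbf{inner order} for every agent, which is a ranking of $V$ for a regular agent and a ranking of $V\cup X$ for the dissenter.
\end{enumerate}
Let $Y=A\setminus(V\cup X)$, so that $|Y|=|M|-s$. A report \textbf{fits} the configuration if it begins with the agent's inner order. By (I), the vector $p$ of probabilities of $V$ is the same at all profiles of fitting reports. Let $\delta=p_\ell$ if there is a dissenter, and $\delta=0$ otherwise. We record one more fact.
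\begin{description}
\item[(D)] At a profile of fitting reports, the dissenter never receives an object in $V$ that she ranks below $x$.
\end{description}
Indeed, by (I) we may assume that all regular agents rank $x$ last, and then (E) applies.

Fix a configuration and $z\in Y$. For a regular agent, $(V,z)$ denotes a report that begins with her inner order followed by $z$. Likewise, $(z,V)$ begins with $z$ followed by her inner order. For distinct $i,j\in M$, define the following.
\begin{itemize}
\item $g_j(i)$ is $j$'s probability of $V$ when $i$ reports $(z,V)$ and all other reports fit.
\item $\gamma_{ij}$ is the sum of $i$'s and $j$'s probabilities of $V$ when both report $(z,V)$ and all other reports fit.
\item $O_{ij}$ is the sum of $i$'s and $j$'s probabilities of $A\setminus(V\cup\{z\})$ when both report $(V,z)$ and all other reports fit and rank $z$ last.
\end{itemize}
By (I), the first two do not depend on the unspecified parts of the reports. The next lemma shows that the third does not either.

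\begin{lem}\label{lem:pair}
For distinct $i,j\in M$:
\begin{enumerate}
\item[(a)] $O_{ij}=1+\gamma_{ij}-g_i(j)-g_j(i)$;
\item[(b)] $O_{ij}$ is unchanged if the inner order of $i$ or of $j$ is changed.
\end{enumerate}
\end{lem}

\begin{proof}
Fix fitting reports with $z$ last for the other agents. Let $u_i$ and $u_j$ be the two agents' probabilities of $V\cup\{z\}$ when both report $(V,z)$. Then $O_{ij}=2-u_i-u_j$.

Let $i$ switch to $(z,V)$. By (S), her probability of $V\cup\{z\}$ is still $u_i$. Every other agent prefers all of $V$ to $z$, so by (E) agent $i$ receives nothing from $V$. Also by (E), only $i$ and $j$ receive $z$. Hence, at this profile,
\begin{equation}\label{eq:z}
i\text{ receives $z$ with probability }u_i\quad\text{and}\quad j\text{ receives $z$ with probability }1-u_i.
\end{equation}

(a) At this profile, $j$'s probability of $V\cup\{z\}$ is $g_j(i)+1-u_i$. By (S), it is the same when she too reports $(z,V)$. Symmetrically, $i$'s probability of $V\cup\{z\}$ is then $g_i(j)+1-u_j$. When both report $(z,V)$, they receive all of $z$ by (E). Therefore
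\[
1+\gamma_{ij}=g_i(j)+g_j(i)+2-u_i-u_j=g_i(j)+g_j(i)+O_{ij}.
\]

(b) The first probability in \eqref{eq:z} does not depend on $i$'s inner order, by (S) applied to $\{z\}$. The second does not depend on $j$'s inner order, by (S) applied to $V$ and $V\cup\{z\}$. So $u_i$ depends on neither. The same holds for $u_j$.
\end{proof}

\begin{lem}\label{lem:count}
For every configuration and every $z\in Y$,
\[
\sum_{\{i,j\}\subseteq M}O_{ij}=\binom{|Y|}{2}+|Y|\,\delta .
\]
\end{lem}

\begin{proof}
We use induction on $y=|Y|\ge1$. Extend the configuration to $V'=V\cup\{z\}$ by appending $z$ to every inner order. Let $p'$ be the vector of the extended configuration. The dissenter, if there is one, receives none of $z$ by (D). So $\delta$ is unchanged and $\sum_{i\in M}p'_i=s+1-\delta$.

Take a profile that fits the extended configuration. Let $Q^i$ result from it when $i\in M$ moves $z$ to the top, and let $Q^{ij}$ result when both $i$ and $j$ do so. At $Q^i$, agent $i$ receives nothing from $V$ by (E). By (S), she therefore receives $z$ with probability $p'_i$. The profile $Q^i$ fits a configuration on $V'$, so the dissenter again receives none of $z$. Writing $c_j(i)$ for $j$'s probability of $z$ at $Q^i$, we have
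\[
\sum_{j\in M\setminus\{i\}}c_j(i)=1-p'_i .
\]

Let $\beta_{ij}$ be the probability that $z$ goes to $i$ or $j$ at $Q^{ij}$. By (S), agent $j$'s probability of $V'$ at $Q^{ij}$ equals that at $Q^i$, which is $g_j(i)+c_j(i)$. The symmetric statement holds for $i$. Hence
\[
\gamma_{ij}+\beta_{ij}=g_i(j)+g_j(i)+c_i(j)+c_j(i).
\]
By Lemma~\ref{lem:pair}(a), $O_{ij}=1-\beta_{ij}+c_i(j)+c_j(i)$. Summing over pairs in $M$, and using $|M|-s=y$, gives
\begin{equation}\label{eq:recursion}
\sum_{\{i,j\}\subseteq M}O_{ij}=\sum_{\{i,j\}\subseteq M}(1-\beta_{ij})+(y-1)+\delta .
\end{equation}

Consider an efficient matching at $Q^{ij}$. If $z$ is held by a third agent, she prefers all of $V$ to $z$, so both $i$ and $j$ hold objects outside $V'$. When $y=1$ this is impossible, because $A\setminus V'=X$ has at most one element. Then every $\beta_{ij}$ equals one, and \eqref{eq:recursion} is the claim.

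Now let $y\ge2$, and pick $w\in Y\setminus\{z\}$. By (I), we may assume that at $Q^{ij}$ agents $i$ and $j$ rank $w$ just below $V'$ and all others rank $w$ last. We count the members of the pair who hold objects worse than $w$ in an efficient matching. By (E), if one of them does, then the other holds $w$. So the count is zero if one of them holds $z$. If a third agent holds $z$, both are outside $V'$, and the count is exactly one. Its expectation is therefore $1-\beta_{ij}$.

This expectation is the overflow of $\{i,j\}$ for the extended configuration and the object $w$, except that $i$ and $j$ have put $z$ first in their inner orders. By Lemma~\ref{lem:pair}(b), that change has no effect. The induction hypothesis gives
\[
\sum_{\{i,j\}\subseteq M}(1-\beta_{ij})=\binom{y-1}{2}+(y-1)\delta .
\]
Substituting in \eqref{eq:recursion} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
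The tier $B$ defines a configuration with no dissenter, so the first identity is Lemma~\ref{lem:count}. The profile $P^{ij}$ fits this configuration. At it, the pair receives $2-p_i-p_j-O_{ij}$ of $z$, and the other agents receive
\begin{equation}\label{eq:others}
O_{ij}-(1-p_i-p_j).
\end{equation}
Thus $\Delta_{ij}=O_{ij}-(1-p_i-p_j)^+$, which gives the second identity.

For the inequality, let $H=\{i:p_i<1/2\}$ and set
\[
h=|H|,\qquad v=\sum_{i\in H}p_i,\qquad u=\sum_{j\notin H}(1-p_j).
\]
Then $\rho(p)=u+v$ and $n-s=h+u-v$. Consider the sum of $(1-p_i-p_j)^+$. Pairs outside $H$ contribute nothing. Pairs within $H$ contribute $\binom h2-(h-1)v$. For $i\in H$ and $j\notin H$, both $p_i$ and $1-p_j$ are at most $1/2$, so
\[
(1-p_i-p_j)^+=(1-p_j)-\min\{p_i,1-p_j\}\le(1-p_j)-2p_i(1-p_j).
\]
These pairs contribute at most $hu-2uv$. Since
\[
\binom{n-s}{2}=\binom h2+h(u-v)+\frac{(u-v)(u-v-1)}{2},
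\]
we obtain
\[
\sum_{\{i,j\}}\Delta_{ij}\ge\frac{(u-v)(u-v-1)}{2}-v+2uv=\frac{(u+v)(u+v-1)}{2}.\qedhere
\]
\end{proof}

\section{Proofs from Section~\ref{sec:main}: Necessity}\label{app:necessity}

Now suppose that $\varphi$ is also ordinally efficient. Then two agents cannot each have a positive probability of an object that the other would like to obtain in exchange for hers.

Take any configuration, any $z\in Y$, and distinct $i,j\in M$. At the profile that defines $O_{ij}$, the other agents hold the amount \eqref{eq:others} of $z$, which they rank last. This amount and $O_{ij}$ are nonnegative, and they cannot both be positive. Hence
\begin{equation}\label{eq:frechet}
O_{ij}=(1-p_i-p_j)^+ .
\end{equation}

We first show that only one seat is left to chance.

\begin{lem}\label{lem:oneseat}
The vector $p$ of any configuration is a short list or a raffle.
\end{lem}

\begin{proof}
Suppose that $p$ is not a short list. Then $n\ge s+2$, so $Y\neq\emptyset$. Let $F=\{i:0<p_i<1\}$ and $\sigma=\sum_{i\in F}p_i$, which is an integer. Exactly $s-\sigma$ coordinates equal one, and $s-\sigma+|F|$ are positive. So $1\le\sigma\le|F|-2$. If $\sigma=1$, then $p$ is a raffle. Suppose that $\sigma\ge2$.

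Every vector in $[0,1]^F$ with sum $\sigma$ is an average of indicators of $\sigma$-element subsets of $F$. The restriction of $p$ to $F$ is a proper convex combination of such a vector and the constant vector $\sigma/|F|$. So there is a random set $W$ of $s$ agents such that $\Pr(i\in W)=p_i$ for all $i\in N$, and $W\cap F$ equals each $\sigma$-element subset of $F$ with positive probability.

The number of regular agents outside $W$ is $|Y|+1$ if $W$ contains a dissenter, and $|Y|$ otherwise. By Lemma~\ref{lem:count} and \eqref{eq:frechet},
\begin{equation}\label{eq:tight}
\sum_{\{i,j\}\subseteq M}\Pr(i,j\notin W)=\binom{|Y|}{2}+|Y|\,\delta=\sum_{\{i,j\}\subseteq M}(1-p_i-p_j)^+ .
\end{equation}
For each pair,
\[
\Pr(i,j\notin W)=1-p_i-p_j+\Pr(i,j\in W)\ge(1-p_i-p_j)^+ .
\]
This inequality is strict if the events that both are in $W$ and that both are outside $W$ each have positive probability. Since $2\le\sigma\le|F|-2$, that is so for every pair in $F$. As $|F|\ge4$, some such pair is regular. This contradicts \eqref{eq:tight}.
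\end{proof}

It remains to exclude raffles among four or more agents. We use the following property: in a raffle, any two coordinates that are below one have a sum below one. It implies that an agent who is not sure of admission cannot influence a raffle through her inner order.

\begin{lem}\label{lem:stable}
Suppose that the vector $p$ of a configuration is a raffle, and let $j$ be a regular agent with $p_j<1$. Changing $j$'s inner order does not change $p$.
\end{lem}

\begin{proof}
Let $K=\{k:p_k=1\}$, and let $\tilde p$ be the new vector. By (S), $\tilde p_j=p_j$. By Lemma~\ref{lem:pair}(b) and \eqref{eq:frechet},
\[
(1-p_j-\tilde p_k)^+=(1-p_j-p_k)^+\qquad\text{for all }k\in M\setminus\{j\}.
\]
For $k\notin K$ the right side is positive, so $\tilde p_k=p_k$. For $k\in K$ it is zero, so $\tilde p_k\ge1-p_j>0$.

If there is no dissenter, or if she belongs to $K$, then all coordinates outside $K$ are unchanged. The coordinates in $K$ still sum to $|K|$, so $\tilde p=p$.

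Otherwise $K\subseteq M$, and the coordinates in $K\cup\{\ell\}$ still sum to $|K|+p_\ell$. Hence $\tilde p_\ell\ge p_\ell$, and every positive coordinate of $p$ remains positive. By Lemma~\ref{lem:oneseat}, $\tilde p$ is a raffle. For $k\in K$ we have $\tilde p_j+\tilde p_k\ge1$ and $\tilde p_j<1$, which forces $\tilde p_k=1$. Then $\tilde p_\ell=p_\ell$ as well.
\end{proof}

\begin{proof}[Proof of the first part of Theorem~\ref{thm:main}]
Let $B$ be a top tier of size $s$ with admission vector $p$. By Lemma~\ref{lem:oneseat}, $p$ is a short list or a raffle. Suppose, for a contradiction, that it is a raffle among at least four agents. Let
\[
K=\{i:p_i=1\},\qquad Z=N\setminus K,\qquad R=\{i\in Z:p_i>0\}.
\]
Then $|K|=s-1$ and $|R|\ge4$. Choose distinct objects $b,x\notin B$. Below, $g$ and $\gamma$ refer to the configuration defined by $B$, with no dissenter, and to the object $z=b$. By Lemma~\ref{lem:pair}(a) and \eqref{eq:frechet},
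\begin{equation}\label{eq:gamma}
\gamma_{ij}=\bigl(g_i(j)-p_i\bigr)+\bigl(g_j(i)-p_j\bigr)\qquad\text{for distinct }i,j\in Z.
\end{equation}

\medskip\noindent
\emph{Step 1: There is $i^*\in Z$ such that $\gamma_{ij}=0$ for all distinct $i,j\in Z\setminus\{i^*\}$.}

Consider the configuration on $B\cup\{b\}$ obtained by appending $b$ to every inner order, and let $q$ be its vector. By (I), $q\ge p$. So $q$ has at least $s+3=|B\cup\{b\}|+2$ positive coordinates, and it is a raffle by Lemma~\ref{lem:oneseat}. Exactly $s$ of its coordinates equal one: those in $K$, and that of one agent $i^*\in Z$.

Let $i,j\in Z\setminus\{i^*\}$ both move $b$ to the top. By two applications of Lemma~\ref{lem:stable}, the vector is still $q$. As $q_i+q_j<1$, some third agent has a positive probability of $b$. She prefers all of $B$ to $b$. By ordinal efficiency, neither $i$ nor $j$ has a positive probability of $B$. That is, $\gamma_{ij}=0$.

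\medskip\noindent
\emph{Step 2: For each $\ell\in Z$, there is $f(\ell)\in Z\setminus\{\ell\}$ such that $g_\ell(j)=p_\ell$ for all $j\in Z\setminus\{\ell,f(\ell)\}$.}

Consider the configuration on $B\cup\{b\}$ in which $\ell$ is the dissenter. Her inner order is her order on $B$, followed by $x$ and then $b$. Every other agent appends $b$ to her order on $B$. Let $q^\ell$ be the vector of this configuration. By (I), $q^\ell\ge p$, and by (D), $q^\ell_\ell=p_\ell<1$. As in Step~1, $q^\ell$ is a raffle. Its unit coordinates are those in $K$ and that of one agent $f(\ell)\in Z\setminus\{\ell\}$.

Let $j\in Z\setminus\{\ell,f(\ell)\}$ move $b$ to the top. By Lemma~\ref{lem:stable}, agent $\ell$'s probability of $B\cup\{b\}$ is still $p_\ell$. By (D), this is her probability of $B$. Every report other than $j$'s still begins with the original order on $B$, so this probability is $g_\ell(j)$.

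\medskip\noindent
\emph{Step 3: $R\subseteq\{i^*,f(i^*),f(f(i^*))\}$.}

For $\ell\in Z$, let $e_\ell=g_\ell(f(\ell))-p_\ell$. When $j\in Z$ alone reports $(b,B)$, she receives nothing from $B$ by (E). The agents in $K$ receive at most $s-1$ units of $B$. Therefore
\[
\sum_{\ell\in Z\setminus\{j\}}g_\ell(j)\ \ge\ 1\ =\ p_j+\sum_{\ell\in Z\setminus\{j\}}p_\ell .
\]
By Step~2, this says that
\begin{equation}\label{eq:inherit}
\sum_{\ell\in Z:\,f(\ell)=j}e_\ell\ \ge\ p_j\qquad\text{for every }j\in Z.
\end{equation}

Let $j\in R$. By \eqref{eq:inherit}, some $\ell\in Z$ has $f(\ell)=j$ and $e_\ell>0$. If $\gamma_{j\ell}>0$, then $i^*\in\{j,\ell\}$ by Step~1, so $j\in\{i^*,f(i^*)\}$.

Suppose instead that $\gamma_{j\ell}=0$. By \eqref{eq:gamma}, $g_j(\ell)-p_j=-e_\ell<0$. By Step~2, $f(j)=\ell$ and $e_j<0$. The sum in \eqref{eq:inherit} for agent $\ell$ is nonnegative and includes the term $e_j$. So some $k\in Z\setminus\{j\}$ has $f(k)=\ell$ and $e_k>0$. Since $f(\ell)=j\ne k$, Step~2 gives $g_\ell(k)=p_\ell$. Then \eqref{eq:gamma} gives $\gamma_{k\ell}=e_k>0$, and $i^*\in\{k,\ell\}$ by Step~1. As $j=f(\ell)=f(f(k))$, we conclude that $j\in\{f(i^*),f(f(i^*))\}$.

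\medskip
Step~3 contradicts $|R|\ge4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unanimous}]
Let $S_t$ be the set of agents with a positive probability of $\{a_1,\dots,a_t\}$. These sets are nested, and $|S_t|\le t+2$ by Theorem~\ref{thm:main}. Number the agents so that each $S_t$ is an initial segment. If $\varphi_{ka_t}(P)>0$, then $k\le|S_t|\le t+2$.
\end{proof}

\section{Proofs from Section~\ref{sec:main}: Sufficiency}\label{app:sufficiency}

\begin{proof}[Proof of Proposition~\ref{prop:plans}]
Strategy-proofness and bounded invariance are preserved by fixed lotteries over mechanisms, so we verify them for a single plan.

\medskip\noindent
\textbf{Strategy-proofness.} Nothing that happens before an agent picks depends on her report, and truthful reporting gives her the best object that remains.

\medskip\noindent
\textbf{Bounded invariance.} Let two profiles differ only in how agent $j$ ranks the objects below $a$. We show that the two executions coincide until $a$ is taken. Suppose that they coincide through the pick at step $t$, and that $a$ is still available. If the plan stays in force after step $t$ at one of the profiles, then the objects taken so far are $a_1,\dots,a_t$. If $j$ has already picked, these are her $t$ best objects at that profile. They lie above $a$, so she also conforms to depth $t$ at the other profile. Hence the plan stays in force at both profiles or at neither, and the same agent picks next. She takes the same object at both profiles, because $j$ never picks below $a$ while $a$ is available.

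\medskip\noindent
\textbf{Ordinal efficiency.} Fix a profile. We construct one list of the objects such that, under every plan, each agent prefers the object she takes to all later objects in the list. Then \eqref{eq:list} holds for every lottery over plans.

Let $T$ be the largest $t\in\{0,\dots,n-1\}$ such that agents $1,\dots,t+1$ all conform to depth $t$. If $T=n-1$, every agent has the reference ranking, and it serves as the list. Otherwise, let $A_0=A\setminus\{a_1,\dots,a_T\}$. Let $F$ be the set of agents in $\{1,\dots,T+2\}$ who do not conform to depth $T+1$. It is nonempty by the choice of $T$. Define
\[
o=\begin{cases}
a_{T+1}&\text{if }|F|=1,\\
\text{the best object in $A_0$ for agent }T+2&\text{if }|F|\ge2.
\end{cases}
\]
Call agents $T+3,\dots,n$ \emph{late}. Let $o_{T+3},\dots,o_n$ be the objects they would take if they picked from $A_0\setminus\{o\}$ in numerical order, and let $o_{n+1}$ be the object left over. The list is
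\[
a_1,\dots,a_T,\ o,\ o_{T+3},\dots,o_{n+1}.
\]

Fix a plan $\theta$. The first $T$ agents in it belong to $\{1,\dots,T+1\}$. They take $a_1,\dots,a_T$, and the plan is in force at step $T+1$. Two agents in $\{1,\dots,T+2\}$ have not yet picked, and one of them is $T+2$. Call this pair $J$. The agent who picks at step $T+1$ belongs to $J$.

\smallskip
\emph{Claim: The late agents pick in numerical order. Before any of them picks, $o$ is taken by a member of $J$ who ranks it first in $A_0$.}

\smallskip
Suppose first that the plan is abandoned after step $T+1$. Then the other member of $J$ picks next, followed by the late agents in order. Some member of $J$ ranks $o$ first in $A_0$. If $|F|\ge2$, this is agent $T+2$. If $|F|=1$, it is any member of $J\setminus F$. Either the first member of $J$ to pick ranks $o$ first in $A_0$ and takes it, or she leaves it to the second, who does.

Suppose next that the plan stays in force. Then all $T+1$ agents who have picked conform to depth $T+1$. So $F=\{j\}$, where $j$ is the remaining member of $J$, and $o=a_{T+1}$ was taken at step $T+1$ as required. While the plan is in force and $j$ has not picked, the condition $\theta_t\le t+1$ means that the agent at step $t$ is $j$ or $t+1$. If $j$ picks, the plan is abandoned, since she does not conform. Whenever the plan is abandoned, the remaining agents pick in numerical order. This proves the claim.

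\smallskip
An agent who picks from a final segment of the list prefers her pick to all later objects. This covers the first $T$ agents. The agent who takes $o$ is covered by the claim. Let $k$ be the other member of $J$. Each late agent $l$ who picks before $k$ faces the final segment beginning with $o_l$, and takes $o_l$. So $k$ also faces a final segment, which is $A_0$ itself if she picks before $o$ is taken.

Each late agent $l$ who picks after $k$ faces $\{o_l,\dots,o_{n+1}\}$ with one object removed. This is true of the first such agent, and it passes from each to the next, as follows. If $o_l$ is available, agent $l$ takes it, and she prefers it to all later objects by its definition. If not, she picks from the final segment $\{o_{l+1},\dots,o_{n+1}\}$. In both cases she has the required property, and she leaves $\{o_{l+1},\dots,o_{n+1}\}$ with one object removed.

\medskip\noindent
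\textbf{Attainable allocations.} Let $\pi_{ka_t}=0$ for all $t<k-1$, and write $\pi$ as a lottery over matchings. In each of these matchings, the recipient $\theta_t$ of $a_t$ satisfies $\theta_t\le t+1$, so $\theta$ is a plan. When all agents report the reference ranking, this plan is never abandoned and produces that matching.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
Let all agents report $a_1,\dots,a_n$, and let $B=\{a_1,\dots,a_s\}$.

If $p$ is a short list, number the agents so that $p_i=0$ for $i>s+1$. The numbers $1-p_i$, for $i\le s+1$, sum to one. With probability $1-p_i$, use the plan that puts $i$ in position $s+1$ and keeps the others in numerical order. By Proposition~\ref{prop:plans}, this mechanism has the three properties, and its admission vector is $p$.

If $p$ is a three-way raffle, use a random serial dictatorship. Put the $s-1$ agents with $p_i=1$ first and the agents with $p_i=0$ last, each group in a fixed order. Of the three agents in between, put $i$ first with probability $p_i$, and order the other two by a fair coin. This mechanism is strategy-proof and boundedly invariant, and it is ordinally efficient by Proposition~\ref{prop:HP}. Its admission vector is $p$.
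\end{proof}

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Basteck, C., and L. Ehlers (2025). On (constrained) efficiency of strategy-proof random assignment. \emph{Econometrica} 93, 569--595.
\item Basteck, C., and L. Ehlers (2026). Strategy-proof and minimally wasteful random assignment. arXiv:2608.27261.
\item Ben Zaquen, M., and R. Holzman (2026). The domain of RSD characterization by efficiency, symmetry, and strategy-proofness. arXiv:2602.01224.
\item Bogomolnaia, A., and E. J. Heo (2012). Probabilistic assignment of objects: Characterizing the serial rule. \emph{Journal of Economic Theory} 147, 2072--2082.
\item Bogomolnaia, A., and H. Moulin (2001). A new solution to the random assignment problem. \emph{Journal of Economic Theory} 100, 295--328.
\item Chang, H.-I., and Y. Chun (2017). Probabilistic assignment of indivisible objects when agents have the same preferences except the ordinal ranking of one object. \emph{Mathematical Social Sciences} 90, 80--92.
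\item Erdil, A. (2014). Strategy-proof stochastic assignment. \emph{Journal of Economic Theory} 151, 146--162.
\item Gibbard, A. (1977). Manipulation of schemes that mix voting with chance. \emph{Econometrica} 45, 665--681.
\item Harless, P., and W. Phan (2022). Efficient mixtures of priority rules for assigning objects. \emph{Games and Economic Behavior} 132, 73--89.
\item Heo, E. J., V. Manjunath, and S. Alva (2024). Unambiguous efficiency of random allocations. arXiv:2401.11899.
\item Hylland, A., and R. Zeckhauser (1979). The efficient allocation of individuals to positions. \emph{Journal of Political Economy} 87, 293--314.
\item Kasajima, Y. (2013). Probabilistic assignment of indivisible goods with single-peaked preferences. \emph{Social Choice and Welfare} 41, 203--215.
\item Liu, P., and H. Zeng (2019). Random assignments on preference domains with a tier structure. \emph{Journal of Mathematical Economics} 84, 176--194.
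\item Martini, G. (2016). Strategy-proof and fair assignment is wasteful. \emph{Games and Economic Behavior} 98, 172--179.
\item Nesterov, A. S. (2017). Fairness and efficiency in strategy-proof object allocation mechanisms. \emph{Journal of Economic Theory} 170, 145--168.
\item P\'apai, S. (2000). Strategyproof assignment by hierarchical exchange. \emph{Econometrica} 68, 1403--1433.
\item Zhou, L. (1990). On a conjecture by Gale about one-sided matching problems. \emph{Journal of Economic Theory} 52, 123--135.
\end{list}

\end{document}
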